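\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\sep}{t_{\mathrm{sep}}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\wcov}{\overline{\mathrm{cov}}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Hitting times, relaxation and covering\\ by independent Markov chains}
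\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $k$ independent stationary copies of a finite irreducible Markov chain.
Hermon and Sousi proved that under reversibility they cover the state space in
expected time of order $\tcov/k$, provided that $k\le c\,\tcov/\rel$. They asked
whether reversibility is needed, if $\rel$ is taken to be the inverse of
Chatterjee's singular value gap.

We show that it is not: for every chain and every $k$, the expected time is of
order $\tcov/k$ up to an additive error of order $\rel$. An example shows that
this error cannot be removed from the upper bound, as it can under
reversibility. We also answer their question on arbitrary starting states.

Finally, we prove their two conjectures on the total number of steps needed for
covering, one of them after a necessary correction. In particular, for
reversible chains this number can only decrease, up to an absolute constant,
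when it is shared among more walks. The proofs use hitting times and $L^2$
estimates, and no Gaussian processes.
\end{abstract}

\section{Introduction}

In \cite{BHP,H} the mixing time of a reversible chain is compared with hitting
times of large sets, up to an additive error of the order of the relaxation
time. The argument attaches to each target a \emph{good set} of states, from
which the target looks as it does from equilibrium. An $L^2$ estimate shows that
the good set is large, and it only remains to reach it. Here we study
covering by several independent chains, which those papers do not consider.
One step of our proof uses a similar good set.

Independent stationary walks were used by Broder, Karlin, Raghavan and Upfal
\cite{BKRU} to trade space for time in connectivity algorithms. The speed-up that
parallel walks give to the cover time was studied systematically by Alon et al.\
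\cite{Alon}, and then in \cite{ER,ES}. For stationary starting points the
strongest general results are due to Rivera, Sauerwald and Sylvester \cite{RSS}
and to Hermon and Sousi \cite{HS}. The latter rely on the Gaussian free field,
through the theorem of Ding, Lee and Peres \cite{DLP}, and so need reversibility.

\medskip

Throughout, $P$ is an irreducible transition matrix on a finite set $V$ with
$|V|\ge2$, and $\pi$ is its stationary distribution. Time is discrete, and
periodic chains are allowed. The letters $c,C$ denote positive absolute
constants, and $A\asymp B$ means $cB\le A\le CB$. For the chain $(X_s)_{s\ge0}$
let
\[
T_b:=\min\{s\ge0:X_s=b\},\qquad H(a,b):=\E_aT_b,\qquad h(b):=\E_\pi T_b .
\]
The \textbf{cover time} is $\tcov:=\max_x\E_x\max_bT_b$. Following Chatterjee
\cite{Cha}, the \textbf{relaxation time} $\rel$ is the norm of $(I-P)^{-1}$ on
the mean-zero functions in $L^2(\pi)$. Equivalently, $1/\rel$ is the second
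smallest singular value of $I-P$. Under reversibility this is the usual spectral
gap. Since $\|I-P\|\le2$, we always have $\rel\ge1/2$.

For the lazy chain $Q:=(I+P)/2$, let $\mix(\eps)$ be the worst-case total
variation $\eps$-mixing time. Let $\sep$ be the first $t$ such that
$Q^t(x,y)\ge\frac34\pi(y)$ for all $x,y$.

\begin{definition}
Let $\tau(k)$ be the first time by which every state has been visited by one of
$k$ independent copies of the chain. Let $\cov_k$ be its expectation when the
starting states are independent with law $\pi$. Let $\wcov_k$ be its largest
expectation over all starting states $(x_1,\dots,x_k)$.
\end{definition}

The main results of \cite{HS} are the following.

\begin{atheorem}\label{thm:HS}
Let $P$ be reversible. Then
\begin{itemize}
\item[(1)] $\cov_k\le C\lceil\tcov/k\rceil$ for all $k$;
\item[(2)] $\cov_k\asymp\tcov/k$ for $k\le c\,\tcov/\rel$;
\item[(3)] $\cov_k\asymp\wcov_k\asymp\tcov/k$ for $k\le\tcov/(16\mix(1/4))$.
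\end{itemize}
\end{atheorem}

The introduction of \cite{HS} poses two questions and two conjectures. The first
question asks whether (1) and (2) hold without reversibility, with $\rel$ defined
as above. Our main theorem shows that (2) does.

\begin{maintheorem}\label{thm:main}
For every finite irreducible Markov chain and every $k\ge1$,
\[
\frac{\tcov}{Ck}-\rel\;\le\;\cov_k\;\le\;C\Big(\frac{\tcov}{k}+\rel\Big).
\]
In particular, $\cov_k\asymp\tcov/k$ whenever $k\le c\,\tcov/\rel$.
\end{maintheorem}

\begin{remark}
The term $\rel$ cannot be dropped from either side. For the lower bound this is
shown in \cite{HS}, using two cliques joined by an edge. For the upper bound see
Example~\ref{ex:cycle}, which shows that (1) is false without reversibility.
\end{remark}

The second question asks whether (3) holds without reversibility, once
$\mix(1/4)$ is replaced by $\sigma_k:=\min\{\mix(1/k),\sep\}$. We prove this for
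$k\ge4$, with an unspecified absolute constant in place of $16$.

\begin{corollary}\label{cor:worst}
For every finite irreducible Markov chain and every $k\ge4$,
\[
\frac{\tcov}{Ck}-3\sigma_k\;\le\;\cov_k\;\le\;\wcov_k\;\le\;
C\Big(\frac{\tcov}{k}+\sigma_k\Big).
\]
In particular, $\cov_k\asymp\wcov_k\asymp\tcov/k$ whenever
$4\le k\le c\,\tcov/\sigma_k$.
\end{corollary}

The conjectures involve walks of a fixed length.

\begin{definition}
For $\ell\ge1$, draw independent stationary paths $(X_0,\dots,X_{\ell-1})$ until
their union is $V$. Let $N_\ell$ be the number of paths drawn, and let
$n_\ell:=\E N_\ell$. For $p\in(0,1]$ the \textbf{reset chain} is
$K_p(x,y):=(1-p)P(x,y)+p\pi(y)$.
\end{definition}

Our $N_\ell$ is $\tau_{\ell-1}$ in \cite{HS}. The next two theorems contain all
four assertions of the two conjectures. These were made for reversible chains,
but the first two assertions hold in general.

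\begin{maintheorem}\label{thm:length}
For every finite irreducible Markov chain,
\begin{itemize}
\item[(i)] $\ell\,n_\ell\asymp\tcov(K_{1/\ell})+\ell$ for all $\ell\ge1$;
\item[(ii)] $n_{\lceil\cov_k\rceil+1}\le Ck$ for all $k\ge1$.
\end{itemize}
\end{maintheorem}

\begin{remark}
In \cite{HS}, (i) is conjectured without the term $+\ell$. That term is
necessary, since $n_\ell\ge1$ while $\tcov(K_{1/\ell})\to\tcov$ as
$\ell\to\infty$. It has no effect as long as $\ell\le C\tcov(K_{1/\ell})$.
\end{remark}

\begin{maintheorem}\label{thm:mono}
For every finite irreducible reversible Markov chain,
\begin{itemize}
\item[(i)] $\ell\,n_\ell\le C\ell'\,n_{\ell'}$ for all $\ell\le\ell'$;
\item[(ii)] $\cov_k\le C\big\lceil\frac{k'}{k}\cov_{k'}\big\rceil$ for all
$k'\le k$.
\end{itemize}
\end{maintheorem}

The case $k'=1$ of (ii) is Theorem~\ref{thm:HS}(1). For a graph with $n$
vertices, $m$ edges and minimal degree $d$, it is shown in \cite{RSS}, improving
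on \cite{BKRU}, that $\cov_k\le C(m/kd)^2\log^2n$. It is also shown there that
the $n$-cycle has $\cov_k\asymp(n/k)^2\log^2k$ for $2\le k\le n$. The following
bound implies that in this whole range the cycle is the slowest regular graph, up
to a constant, as its authors suggested.

\begin{corollary}\label{cor:graphs}
For lazy simple random walk on a connected graph with $m$ edges and minimal
degree $d$, and for every $k\ge1$,
\[
\cov_k\le C\Big(\frac{m\log(k+1)}{kd}\Big)^2 .
\]
\end{corollary}

The link between many walks and a single chain with resets comes from
\cite{RSS,HS}. To compare $K_p$ with $P$, Hermon and Sousi compare effective
resistances. Without reversibility even individual hitting times cannot be
compared. On a directed cycle of length $n$ a state hits its successor in one
step, while under $K_{1/n}$ this takes two or so, and under $K_p$ about $pn$; if
a short directed path is hidden in a large chain, such losses occur for $p$ far
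below $1/\rel$. We compare tours instead.

\begin{definition}
A \textbf{tour} is a finite sequence of states $\gamma=(b_0,\dots,b_m)$. Its
\textbf{duration} is
\[
D(\gamma):=h(b_0)+\sum_{i=1}^mH(b_{i-1},b_i).
\]
We write $D_p(\gamma)$ for the same quantity for $K_p$.
\end{definition}

The following proposition is the main step towards Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:tour}
If $p\le1/(600\rel)$, then every tour satisfies
\[
D_p(\gamma)\le51D(\gamma)\qquad\text{and}\qquad
D(\gamma)\le38\big(D_p(\gamma)+1/p\big).
\]
\end{proposition}

The good set enters in the first inequality. A reset is expensive when it
interrupts a walk that was close to a rare target. But a walk that has lasted
much longer than $\rel$ has typically reached the good set of that target, and
so has lost its advantage anyway. In \cite{BHP,H} the good set is controlled at
all times at once by Starr's maximal inequality, which requires reversibility and
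is not used here. We instead inspect the walk at a geometric time, and cut the
tour into blocks so that only one target in each block has to be controlled.

\section{Green functions and the good set}\label{s:green}

This section contains the $L^2$ estimates. Norms and inner products are those of
$L^2(\pi)$. Let $L:=I-P$ and $e_b:=1_b/\pi(b)-1$, so that
$\langle e_a,f\rangle=f(a)$ when $f$ has mean zero. Set
\[
z(a,b):=h(b)-H(a,b).
\]
The function $z(\cdot,b)$ has mean zero, and $Lz(\cdot,b)=-1$ off $b$. This gives
the standard identities (cf.\ \cite[Chapter 2]{AF})
\begin{equation}\label{eq:z}
Lz(\cdot,b)=e_b,\qquad z(a,b)=\langle e_a,L^{-1}e_b\rangle,\qquad z(b,b)=h(b).
\end{equation}
Thus time reversal transposes $z$ and changes neither $h$ nor $\rel$. In
particular $z(a,\cdot)$ has mean zero, so
\[
H(a,b)\le\sum_y\pi(y)\big(H(a,y)+H(y,b)\big)\le2\max_yh(y)\le2\cov_1 .
\]
By first walking to the best starting state, we obtain
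\begin{equation}\label{eq:covone}
\cov_1\le\tcov\le3\cov_1 .
\end{equation}

Let $p\in(0,1]$ and $q:=1-p$. Let $\zeta=\zeta_p$ be independent of the chain,
with $\Pr(\zeta>s)=q^s$ for $s\ge0$. Define
\[
g_p(a,b):=\sum_{s\ge0}q^s\frac{P^s(a,b)}{\pi(b)},\qquad g_p(b):=g_p(b,b),
\qquad\eps_p(a,b):=\Pr_a(T_b\ge\zeta).
\]
By the strong Markov property, $1-\eps_p(a,b)=\E_aq^{T_b}=g_p(a,b)/g_p(b)$. We
write $H_p,h_p,z_p$ for the quantities of $K_p$, whose stationary distribution is
also $\pi$. On mean-zero functions $I-K_p=I-qP$, so
\begin{equation}\label{eq:zp}
z_p(a,b)=g_p(a,b)-1/p,\qquad h_p(b)=g_p(b)-1/p,\qquad
H_p(a,b)=\eps_p(a,b)g_p(b).
\end{equation}
Since $p\mapsto1-(1-p)^s$ is concave for every integer $s\ge1$,
\begin{equation}\label{eq:scale}
g_p(b)\le g_r(b)\quad\text{and}\quad\eps_p(a,b)\le\frac pr\,\eps_r(a,b),
\qquad\text{for }0<r\le p.
\end{equation}

\begin{lemma}\label{lem:resolvent}
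For all $a,b\in V$ and $p\in(0,1]$,
\begin{gather}
z(a,b)-z_p(a,b)=\E_az(X_\zeta,b)=p\langle z_p(a,\cdot),Pz(\cdot,b)\rangle,
\label{eq:res}\\
\E_bH(X_\zeta,b)=h_p(b)\le2h(b).\label{eq:hp}
\end{gather}
\end{lemma}

\begin{proof}
Applying $(I-qP)^{-1}L=I-p(I-qP)^{-1}P$ to $z(\cdot,b)$ gives \eqref{eq:res}. The
equality in \eqref{eq:hp} is the case $a=b$.

By stationarity, $\Pr_\pi(T_b=s)$ is non-increasing in $s$. Hence under
$\Pr_\pi$ the time $T_b$ is distributed as a uniform element of $\{0,\dots,J\}$,
for some random $J$ with $\E J=2h(b)$. Using $q^J(1+pJ)\le1$ and then Jensen's
inequality,
\[
\frac1{pg_p(b)}=\E_\pi q^{T_b}=\E\frac{1-q^{J+1}}{p(J+1)}\ge\E\frac1{1+pJ}
\ge\frac1{1+2ph(b)}.
\]
By \eqref{eq:zp} this is the inequality in \eqref{eq:hp}.
\end{proof}

\begin{lemma}\label{lem:L2}
For all $b\in V$ and $p\in(0,1]$,
\begin{align}
\|z_p(\cdot,b)\|^2&\le h_p(b)/p,&
\|z(\cdot,b)\|&\le(1+p\rel)\|z_p(\cdot,b)\|,\label{eq:L2a}\\
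\|z(\cdot,b)\|^2&\le9\rel h(b),&
\|z_p(\cdot,b)\|^2&\le36\rel h(b).\label{eq:L2b}
\end{align}
The same bounds hold for the rows $z(b,\cdot)$ and $z_p(b,\cdot)$.
\end{lemma}

\begin{proof}
Let $f:=z_p(\cdot,b)$. As $\|P\|\le1$, we have
$p\|f\|^2\le\langle f,(I-qP)f\rangle=\langle f,e_b\rangle=h_p(b)$. Also
$Lz(\cdot,b)=e_b=(L+pP)f$, so $z(\cdot,b)=f+pL^{-1}Pf$. This proves
\eqref{eq:L2a}. Taking $p=1/(2\rel)$ there and using \eqref{eq:hp} gives the
first bound in \eqref{eq:L2b}. The second follows from it, because
$\|I-p(I-qP)^{-1}P\|\le2$. For the rows, use the time reversal.
\end{proof}

We define the \emph{good set for} $b$ to be
\[
G_b:=\{x\in V:H(x,b)\ge h(b)/2\}.
\]
The next corollary plays the role of \cite[Corollary 2.4 and Lemma 4.1]{H}: the
good set of a rare target is large, and is reached in time of order $\rel$.

\begin{corollary}\label{cor:good}
For all $a,b\in V$ and $p\in(0,1]$,
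\[
\pi(G_b^c)\le\frac{36\rel}{h(b)},\qquad
\Pr_a(X_{\zeta-1}\notin G_b)\le\frac{36\rel}{h(b)}
+36\,p\rel\sqrt{\frac{h(a)}{h(b)}}.
\]
\end{corollary}

\begin{proof}
On $G_b^c$ we have $z(\cdot,b)>h(b)/2$, so the first bound follows from
\eqref{eq:L2b} and Chebyshev's inequality. Under $\Pr_a$ the law of
$X_{\zeta-1}$ has density $pg_p(a,\cdot)=1+pz_p(a,\cdot)$ with respect to $\pi$.
The probability in question is therefore at most
$\pi(G_b^c)+p\|z_p(a,\cdot)\|\,\pi(G_b^c)^{1/2}$. Now use \eqref{eq:L2b} again.
\end{proof}

\begin{corollary}\label{cor:crude}
If $p\rel\le1$, then $h(b)\le3g_p(b)$ and $H(a,b)\le5\max\{g_p(a),g_p(b)\}$ for
all $a,b\in V$.
\end{corollary}

\begin{proof}
By \eqref{eq:res} and \eqref{eq:L2a},
$|z(a,b)-z_p(a,b)|\le2\sqrt{g_p(a)g_p(b)}$. Apply this to the pairs $(b,b)$ and
$(a,b)$, and note that $h_p(b)$ and $H_p(a,b)$ are at most $g_p(b)$.
\end{proof}

\section{Inequalities relating $D(\cdot)$ and $D_p(\cdot)$}

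In this section we prove Proposition~\ref{prop:tour}, and then a counterpart for
reversible chains that holds for all $p$.

Fix a tour $\gamma=(b_0,\dots,b_m)$ and $p\le1/(600\rel)$. Abbreviate $g:=g_p$,
$\eps_i:=\eps_p(b_{i-1},b_i)$, $D:=D(\gamma)$ and $D_p:=D_p(\gamma)$. By
\eqref{eq:zp},
\begin{equation}\label{eq:Dhat}
\widehat D:=D_p+1/p=g(b_0)+\sum_{i=1}^m\eps_i\,g(b_i).
\end{equation}

Split $\{1,\dots,m\}$ from left to right into \emph{blocks}
$I=\{j+1,\dots,l\}$, closing a block as soon as $\sum_{i\in I}\eps_i\ge1/2$. We
call a closed block \emph{full}. At most one block, the last, is not full. In
every block the $\eps_i$ other than $\eps_l$ have sum less than $1/2$, so
$\sum_{i\in I}\eps_i<3/2$.

Let $S_I$ be the time that the chain, started at $b_j$, takes to visit
$b_{j+1},\dots,b_l$ in this order. It is a sum of independent hitting times, so
\begin{equation}\label{eq:SI}
\E S_I=\sum_{i\in I}H(b_{i-1},b_i),\qquad
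\Pr(S_I\ge\zeta)=1-\prod_{i\in I}(1-\eps_i).
\end{equation}

Write $\var_I(f):=\sum_{i\in I}|f(b_i)-f(b_{i-1})|$. We have $h\ge0$ and
$h(b_i)-h(b_{i-1})\le H(b_{i-1},b_i)$. Hence the increases of $h$ along $\gamma$
add up to at most $D$, and so do its decreases. The same reasoning applies to
$K_p$, and $g-h_p$ is constant. Thus
\begin{equation}\label{eq:var}
\max_ih(b_i)\le D,\quad\sum_I\var_I(h)\le2D,\qquad
\max_ig(b_i)\le\widehat D,\quad\sum_I\var_I(g)\le2\widehat D.
\end{equation}

\begin{lemma}\label{lem:blocklow}
Every full block $I=\{j+1,\dots,l\}$ satisfies $h(b_l)\le12\E S_I+\var_I(h)$.
\end{lemma}

\begin{proof}
Put $a:=b_j$, $b:=b_l$ and $S:=S_I$. By \eqref{eq:SI},
$\Pr(S\ge\zeta)\ge1-e^{-1/2}>1/3$.

If $h(a)\ge2h(b)$, then $h(b)\le h(a)-h(b)\le\var_I(h)$. If $h(b)\le1/p$, then
\[
\E S\ge\E\min\{S,\zeta\}=\Pr(S\ge\zeta)/p\ge h(b)/3 .
\]
In the remaining case Corollary~\ref{cor:good} gives
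$\Pr_a(X_{\zeta-1}\notin G_b)\le36(1+\sqrt2)p\rel<1/6$. So the event
$\{S>\zeta-1,\ X_{\zeta-1}\in G_b\}$ has probability at least $1/6$. It is
determined by $\zeta$ and $X_0,\dots,X_{\zeta-1}$. On this event the chain still
has to hit $b$, starting from a state in $G_b$. The Markov property gives
$\E S\ge\frac16\cdot\frac12h(b)$.
\end{proof}

\begin{lemma}\label{lem:blockup}
Every block $I=\{j+1,\dots,l\}$ satisfies $\E S_I\le7\max_{j\le i\le l}g(b_i)$.
\end{lemma}

\begin{proof}
Let $S'$ be the time taken, from $b_j$, to visit $b_{j+1},\dots,b_{l-1}$ in
order. Then $\Pr(S'\ge\zeta)\le\sum_{j<i<l}\eps_i<1/2$. If $S'\ge\zeta$, we bound
the time remaining after $\zeta$ by the time needed to return to $b_j$ and start
over. By \eqref{eq:hp},
\[
\E S'\le\E\zeta+\E_{b_j}H(X_\zeta,b_j)+\tfrac12\E S'=g(b_j)+\tfrac12\E S'.
\]
Thus $\E S'\le2g(b_j)$. Corollary~\ref{cor:crude} bounds the last term
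$H(b_{l-1},b_l)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tour}]
We have $\eps_i/p=\E_{b_{i-1}}\min\{T_{b_i},\zeta\}\le H(b_{i-1},b_i)$. Together
with \eqref{eq:hp} this gives
\[
D_p=h_p(b_0)+\sum_i\eps_i\big(h_p(b_i)+1/p\big)\le2D+2\sum_i\eps_ih(b_i).
\]
By Lemma~\ref{lem:blocklow}, a full block contributes to the last sum at most
\[
\tfrac32\big(h(b_l)+\var_I(h)\big)\le18\E S_I+3\var_I(h).
\]
A block that is not full contributes at most $D/2$. By \eqref{eq:SI} and
\eqref{eq:var}, $D_p\le2D+2(18+6+\frac12)D=51D$.

Conversely, for a full block,
\[
\max_{j\le i\le l}g(b_i)\le\min_{i\in I}g(b_i)+\var_I(g)
\le2\sum_{i\in I}\eps_ig(b_i)+\var_I(g).
\]
By \eqref{eq:Dhat} and \eqref{eq:var}, these maxima add up to at most
$4\widehat D$ over the full blocks, and to at most $5\widehat D$ over all blocks.
Also $h(b_0)\le3\widehat D$ by Corollary~\ref{cor:crude}.
Lemma~\ref{lem:blockup} now gives $D\le3\widehat D+35\widehat D$.
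\end{proof}

\begin{lemma}\label{lem:rev}
Let $P$ be reversible and $0\le r\le p\le1$, where $K_0:=P$. Then
$D_p(\gamma)\le2D_r(\gamma)$ for every tour, and for all $a,b$,
\[
H_p(a,b)+H_p(b,a)\le2\big(H_r(a,b)+H_r(b,a)\big).
\]
\end{lemma}

\begin{proof}
For $f$ of mean zero let $F_p(f):=\langle f,(I-qP)^{-1}f\rangle$. Every
$\mu\in[-1,1)$ satisfies $1-(1-p)\mu\ge\frac12(1-(1-r)\mu)$. So $F_p\le2F_r$, by
the spectral theorem. Since $z_p$ is symmetric, \eqref{eq:z} gives
$H_p(a,b)+H_p(b,a)=F_p(e_a-e_b)$ and
\[
2D_p(\gamma)=F_p(e_{b_0})+F_p(e_{b_m})+\sum_{i=1}^mF_p(e_{b_i}-e_{b_{i-1}}).
\qedhere
\]
\end{proof}

\section{From tours to cover times}

We now turn inequalities for tours into inequalities for cover times. The
weights below are in the spirit of the exit frequencies of Lov\'asz and Winkler
\cite{LW}. Removing the states one at a time in a random order recalls the
argument of Matthews \cite{Mat}.

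For non-empty $U\subseteq V$ let
\[
\Phi_U(x):=\E_x\max_{a\in U}T_a,\qquad\Phi(U):=\sum_x\pi(x)\Phi_U(x),\qquad
w_U(a):=\pi(a)\big(1-L\Phi_U(a)\big).
\]
For $U=\emptyset$ set all three equal to zero. For $f:V\times V\to\mathbb R$ and
$b\in V$ define
\[
\Delta_f(U,b):=\sum_a\big(w_U(a)-w_{U\setminus b}(a)\big)f(b,a).
\]
This vanishes if $b\notin U$.

\begin{lemma}\label{lem:weights}
Let $U\ne\emptyset$. Then $w_U$ is a probability distribution on $U$, and
$w_{U'}(a)\ge w_U(a)$ whenever $a\in U'\subseteq U$. Moreover,
\begin{equation}\label{eq:Delta}
\Delta_z(U,b)=\Phi(U)-\Phi(U\setminus b).
\end{equation}
\end{lemma}

\begin{proof}
Off $U$ we have $L\Phi_U=1$, so $w_U=0$ there. By stationarity $w_U$ has total
mass $1$. If $a\in U$ and $|U|\ge2$, then
$\Phi_U(a)=\Phi_{U\setminus a}(a)=1+P\Phi_{U\setminus a}(a)$, so
\[
w_U(a)=\pi(a)\sum_yP(a,y)\,\E_y\Big(T_a-\max_{b\in U\setminus a}T_b\Big)^+ .
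\]
This is non-negative and non-increasing in $U$. As $w_{\{a\}}(a)=1$, the first
two assertions follow.

Next, $\Phi_U=\Phi(U)-\sum_aw_U(a)z(\cdot,a)$, because the two sides have the
same mean and, by \eqref{eq:z}, the same image under $L$. Substituting this into
$\Phi_U(b)=\Phi_{U\setminus b}(b)$ gives \eqref{eq:Delta}.
\end{proof}

In particular $\Delta_f(\{b\},b)=f(b,b)$, while for $b\in U$ and $|U|\ge2$,
\begin{equation}\label{eq:move}
\Delta_f(U,b)=\sum_{a\in U\setminus b}
\big(w_{U\setminus b}(a)-w_U(a)\big)\big(f(b,b)-f(b,a)\big).
\end{equation}
The coefficients here are non-negative and have sum $w_U(b)$.

\begin{proposition}\label{prop:random}
Let $P,P'$ be irreducible chains on $V$, with tour durations $D,D'$. There is a
random tour $\gamma$ such that $\E D(\gamma)=\cov_1(P)$ and
$\E D'(\gamma)=\cov_1(P')$.
\end{proposition}

\begin{proof}
We use the weights of $P$. Given an ordering $v_1,\dots,v_n$ of $V$, let
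$V_j:=V\setminus\{v_1,\dots,v_j\}$. Place a token according to $w_V$. For
$j=1,\dots,n-1$, if the token is at $v_j$, move it to $a\in V_j$ with probability
proportional to $w_{V_j}(a)-w_{V_{j-1}}(a)$. By induction its law after step $j$
is $w_{V_j}$, and it ends at $v_n$. Let $\gamma=(b_0,\dots,b_m)$ list its
distinct positions. By \eqref{eq:move}, for every $f$,
\begin{equation}\label{eq:token}
\sum_{j=1}^n\Delta_f(V_{j-1},v_j)
=\E\Big[\sum_{i=0}^mf(b_i,b_i)-\sum_{i=1}^mf(b_{i-1},b_i)\Big].
\end{equation}
For $f=z$ the bracket is $D(\gamma)$. For the corresponding kernel $f=z'$ of $P'$
it is $D'(\gamma)$. By \eqref{eq:Delta}, $\E D(\gamma)=\Phi(V)=\cov_1(P)$ for
every ordering.

Now let the ordering be that of the first visits of a stationary $P'$-chain
$(Y_s)$, and let $\tau$ be the time at which this chain covers $V$. Put
$U_{-1}:=V$, $U_s:=V\setminus\{Y_0,\dots,Y_s\}$, and
\[
A_s:=\sum_aw_{U_{s-1}}(a)z'(Y_s,a),\qquad B_s:=\sum_aw_{U_s}(a)z'(Y_s,a).
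\]
Then $\E A_0=0$, $B_\tau=0$ and $A_s-B_s=\Delta_{z'}(U_{s-1},Y_s)$. Since
$Y_s\notin U_s$, \eqref{eq:z} gives $\E[A_{s+1}\mid Y_0,\dots,Y_s]=B_s+1$ on
$\{s<\tau\}$. All these variables are bounded and $\E\tau<\infty$. Summing the
increments therefore gives
\[
\E\tau=\E\sum_{s\le\tau}\Delta_{z'}(U_{s-1},Y_s).
\]
By \eqref{eq:token} the right-hand side is $\E D'(\gamma)$.
\end{proof}

The stationary chain $K_p$ is a concatenation of independent stationary
$P$-paths $(X_0,\dots,X_{\zeta-1})$. By Wald's identity, the expected number of
such paths needed to cover $V$ is
\[
\nu(p):=1+p\,\cov_1(K_p).
\]
The representation \eqref{eq:Dhat} holds for every $p$. By \eqref{eq:scale} it
gives $1+pD_p\le(p/r)^2(1+rD_r)$ for $r\le p$. So by
Proposition~\ref{prop:random},
\begin{equation}\label{eq:doubling}
\nu(p)\le(p/r)^2\,\nu(r),\qquad\text{for }0<r\le p\le1.
\end{equation}

We next pass from geometric lengths to a fixed length. The issue is to show that
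the unusually long paths are not needed.

\begin{proposition}\label{prop:fixed}
For every $\ell\ge1$ we have $e^{-1}\nu(1/\ell)\le n_\ell\le72\,\nu(1/\ell)$.
\end{proposition}

\begin{proof}
For $p=1/\ell$ we have $\Pr(\zeta\ge\ell)\ge1/e$. Using only the paths with
$\zeta\ge\ell$, and Wald's identity, gives the first inequality.

For the second, fix $p\in(0,1]$, and let $\Phi$, $w$ and $\Delta$ be those of
$K_p$. Let $\Psi(U):=1+p\Phi(U)$ for $U\ne\emptyset$, and $\Psi(\emptyset):=0$.
Then $\Psi$ is increasing and $\Psi(V)=\nu(p)$. By \eqref{eq:Delta} and
\eqref{eq:zp},
\begin{equation}\label{eq:Psi}
\Psi(U)-\Psi(U\setminus b)=p\,\Delta_{g_p}(U,b)\le2p\,\Delta_{g_{p/2}}(U,b).
\end{equation}
To see the inequality, note that $g_p(b,b)-g_p(b,a)=g_p(b)\eps_p^*(a,b)$, where
$\eps_p^*$ refers to the time reversal of $P$. Then use \eqref{eq:scale} and
\eqref{eq:move}.

Fix $U\ne\emptyset$ and let $(X_s)$ be a stationary $P$-chain. Put $U_{-1}:=U$
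and $U_s:=U\setminus\{X_0,\dots,X_s\}$. The function
$\delta(s):=\Psi(U)-\E\Psi(U_{s-1})$ is non-decreasing, with $\delta(0)=0$. For
$r\in(0,1]$ let $A_s:=\sum_aw_{U_{s-1}}(a)g_r(X_s,a)$. Since
$(1-r)Pg_r(\cdot,a)=g_r(\cdot,a)$ off $a$, we have
\[
\E\Delta_{g_r}(U_{s-1},X_s)=\E A_s-(1-r)\E A_{s+1}.
\]
The following sum therefore telescopes:
\[
\sum_{s\ge0}(1-r)^s\,\E\Delta_{g_r}(U_{s-1},X_s)=\E A_0=1/r .
\]
Also $\E\delta(\zeta_r)=\sum_{s\ge0}(1-r)^s(\delta(s+1)-\delta(s))$. Taking $r=p$
and $r=p/2$, and using \eqref{eq:Psi}, we get
\[
\E\delta(\zeta_p)=1,\qquad\E\delta(\zeta_{p/2})\le4 .
\]
For $s>\ell$ we have $\Pr(\zeta_p=s)\le2e^{-p\ell/2}\Pr(\zeta_{p/2}=s)$. Hence,
if $p\ell\ge6$,
\[
\delta(\ell)\ge\E[\delta(\zeta_p);\zeta_p\le\ell]\ge1-8e^{-3}>1/2 .
\]

Thus, until $V$ is covered, each new path with $\ell$ vertices decreases $\Psi$
of the uncovered set by at least $1/2$ in conditional expectation. Optional
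stopping gives $n_\ell\le2\nu(6/\ell)$ for $\ell\ge6$. For $\ell<6$ we have
$n_\ell\le n_1=\nu(1)$. In both cases \eqref{eq:doubling} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:mono} and Corollaries
\ref{cor:worst} and \ref{cor:graphs}}

By Proposition~\ref{prop:fixed},
\begin{equation}\label{eq:work}
\ell\,n_\ell\asymp\cov_1(K_{1/\ell})+\ell .
\end{equation}
For stationary walks $\Pr(\tau(k)\ge\ell)=\Pr(N_\ell>k)$, so
$\cov_k=\sum_{\ell\ge1}\Pr(N_\ell>k)$. The following lemma lets us pass between
$n_\ell$ and $\cov_k$.

\begin{lemma}\label{lem:tails}
Let $\ell\ge1$ and $k\ge k'\ge1$.
\begin{itemize}
\item[(a)] If $\ell\ge2\cov_k$, then $n_\ell\le2k$.
\item[(b)] $\Pr(N_\ell>k)\le2\cdot2^{-k/(3n_\ell)}$.
\item[(c)] $\sum_{\ell\ge2\cov_{k'}}\Pr(N_\ell>k)
\le2^{1-\lfloor k/k'\rfloor}\cov_{k'}\le4\frac{k'}{k}\cov_{k'}$.
\end{itemize}
\end{lemma}

\begin{proof}
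Splitting the paths into independent groups gives
$\Pr(N_\ell>ij)\le\Pr(N_\ell>i)^j$. Markov's inequality for $\tau(k)$ gives
$\Pr(N_\ell>k)\le1/2$ when $\ell\ge2\cov_k$, and (a) follows. For (b), use groups
of size $\lceil2n_\ell\rceil\le3n_\ell$. For (c), use $\lfloor k/k'\rfloor$
groups of size $k'$, and bound all the factors but one by $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:tour} and~\ref{prop:random} give
$\cov_1(K_{1/\ell})+\ell\asymp\cov_1+\ell$ for $\ell\ge600\rel$. By
\eqref{eq:work} and \eqref{eq:covone},
\begin{equation}\label{eq:linear}
\ell\,n_\ell\asymp\tcov+\ell,\qquad\text{for }\ell\ge600\rel .
\end{equation}
Take $\ell:=\lceil2\cov_k+600\rel\rceil$. By Lemma~\ref{lem:tails}(a),
$\tcov\le Ck\ell\le C'k(\cov_k+\rel)$. This is the lower bound.

For the upper bound we split the sum $\sum_\ell\Pr(N_\ell>k)$. The terms with
$\ell<600\rel$ contribute at most $600\rel$. Those with $\ell\ge2\cov_1$
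contribute at most $4\tcov/k$, by Lemma~\ref{lem:tails}(c). For the remaining
$\ell$, \eqref{eq:linear} gives $n_\ell\le C\tcov/\ell$. By
Lemma~\ref{lem:tails}(b), they contribute at most
$\sum_{\ell\ge1}2e^{-ck\ell/\tcov}\le C\tcov/k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
Let $t:=\sigma_k$, and let $\Pi$ be the matrix all of whose rows are $\pi$. As
$k\ge4$, the rows of $Q^t$ are within $1/4$ of $\pi$ in total variation. So
$Q^{3t}-\Pi=(Q^t-\Pi)^3$ has norm at most $1/8$ on $L^\infty(\pi)$. Its norm on
$L^1(\pi)$ is at most $2$, so by interpolation its norm on $L^2(\pi)$ is at most
$1/2$. On mean-zero functions $2L^{-1}=\sum_{s\ge0}Q^s$, whence $\rel\le3t$ (cf.\
\cite{Cha}). The lower bound now follows from Theorem~\ref{thm:main}.

Start the walks at arbitrary states $x_1,\dots,x_k$. At an independent
Binomial$(t,1/2)$ time, the $i$-th walk has law $Q^t(x_i,\cdot)$. We follow each
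walk from that time on.

If $t=\mix(1/k)$, we can couple these walks with $k$ independent stationary
walks, so that all of them agree with probability at least $(1-1/k)^k\ge1/4$. The
stationary walks fail to cover within $8\cov_k$ steps with probability at most
$1/8$.

If $t=\sep$, then $Q^t(x_i,\cdot)$ is a mixture in which $\pi$ has weight $3/4$.
With probability at least $1/2$, at least $k/2$ walks use this component. Given
this, they cover within $2\cov_{\lceil k/2\rceil}$ steps with probability at
least $1/2$.

In both cases $V$ is covered within $t+8\cov_{\lceil k/2\rceil}$ steps with
probability at least $1/8$, whatever the starting states. Hence
$\wcov_k\le8(t+8\cov_{\lceil k/2\rceil})$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Part (i) is \eqref{eq:work} combined with \eqref{eq:covone} for $K_{1/\ell}$. For
(ii), let $\ell:=\lceil\cov_k\rceil+1$. Proposition~\ref{prop:fixed} and
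\eqref{eq:doubling} give $n_\ell\le Cn_{2\ell}$, and $n_{2\ell}\le2k$ by
Lemma~\ref{lem:tails}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Lemma~\ref{lem:rev} and Proposition~\ref{prop:random} give
$\cov_1(K_{1/\ell})\le2\cov_1(K_{1/\ell'})$ for $\ell\le\ell'$. Part (i) follows
from \eqref{eq:work}.

For (ii), let $\ell':=\lceil2\cov_{k'}\rceil$. By Lemma~\ref{lem:tails}(a),
$n_{\ell'}\le2k'$. So by (i), $n_\ell\le Ck'\ell'/\ell$ for all $\ell\le\ell'$.
Parts (b) and (c) of Lemma~\ref{lem:tails} give
\[
\cov_k\le\sum_{\ell\ge1}2e^{-ck\ell/(k'\ell')}+4\frac{k'}k\cov_{k'}
\le C\frac{k'}k(\cov_{k'}+1)\le2C\Big\lceil\frac{k'}k\cov_{k'}\Big\rceil .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $R:=m/d$, so that $R\ge|V|/2\ge1$. We use two known facts about the lazy
walk. Oliveira and Peres \cite[Theorem 2]{OP} proved that
\[
P^s(v,v)-\pi(v)\le\frac{10\deg(v)}{d\sqrt{s+1}},\qquad\text{for all }s\ge0.
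\]
Coppersmith, Feige and Shearer \cite{CFS} proved that $V$ has a cyclic ordering
$(v_i)$ with
\[
\sum_iH(v_i,v_{i+1})\le Cm\sum_v\frac1{\deg(v)}\le2CR^2 .
\]
In particular $\tcov\le CR^2$. As $z$ is symmetric, the commute times
$H(v_i,v_{i+1})+H(v_{i+1},v_i)$ also add up to at most $CR^2$.

Let $\ell\le R^2$, $p:=1/\ell$ and $x:=R/\sqrt\ell$. By the first fact,
$g_p(b)\le\ell+60R\sqrt\ell\le\Gamma:=61R\sqrt\ell$ for all $b$. Cut the ordering
greedily into at most $1+Cx$ consecutive pieces, so that the commute times inside
each piece add up to at most $\Gamma$. By \eqref{eq:zp} and Lemma~\ref{lem:rev},
the chain $K_p$ covers any given piece in expected time at most $3\Gamma$, from
any starting state. So it fails to do so within $6j\Gamma$ steps with probability
at most $2^{-j}$. A union bound over the pieces, and \eqref{eq:work}, give
\[
n_\ell\le Cx\log(1+x).
\]

Let $\ell_0:=(R\log(k+1)/k)^2$. For $\ell_0\le\ell\le R^2$ we have $x\le2k$, so
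$k/n_\ell\ge c\sqrt{\ell/\ell_0}$. By Lemma~\ref{lem:tails}(b), the terms with
$\ell\le R^2$ contribute at most $C\ell_0$ to $\cov_k$. For $\ell>R^2$ we have
$n_\ell\le n_{\lfloor R^2\rfloor}\le C$. By Lemma~\ref{lem:tails}(b), and (c)
with $k'=1$, these terms contribute at most $CR^2e^{-ck}\le C'\ell_0$.
\end{proof}

\section{The directed cycle}

The following example shows that Theorem~\ref{thm:HS}(1) and
Theorem~\ref{thm:mono} do require reversibility.

\begin{example}\label{ex:cycle}\rm
Let $V=\mathbb Z/n\mathbb Z$ and $P(x,x+1)=1$. Then $\tcov=\cov_1=n-1$ and
$\rel=1/(2\sin(\pi/n))\asymp n$. The time $\tau(k)$ is one less than the largest
gap between cyclically consecutive starting points. The largest of the $k$
spacings of $k$ uniform points on a circle of length one has mean
$k^{-1}\sum_{j\le k}1/j$. Hence, for every fixed $k$,
\[
\lim_{n\to\infty}\frac{k\,\cov_k}{\tcov}=\sum_{j=1}^k\frac1j ,
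\]
which is unbounded in $k$. So no absolute constant satisfies
$\cov_k\le C\lceil\tcov/k\rceil$ for all chains, and Theorem~\ref{thm:mono}(ii)
fails with $k'=1$. We deduced part (ii) of that theorem from part (i) without
using reversibility, so part (i) fails as well.
\end{example}

We do not know whether this logarithmic loss is the largest possible, that is,
whether $\cov_k\le C\lceil\tcov\log(k+1)/k\rceil$ for every chain.

\end{document}
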